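\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\chf}{{\mathds 1}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
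\newcommand{\SL}{\operatorname{SL}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}

\begin{document}

\title[Type III$_1$ equilibrium states over orders]{Type III$_1$ equilibrium states of the Toeplitz algebras of affine semigroups over orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an order in a finite dimensional semisimple $\Q$-algebra $A$. We find all inverse temperatures $\beta$ at which the Toeplitz algebra of $R\rtimes R^\times$ has KMS-states, and prove that for $1\le\beta\le2$ there are finitely many extremal ones, all of type III$_1$. We count these states and decide when their factors are injective. The same holds for congruence monoids. This extends theorems of Laca and Neshveyev, Neshveyev, and Bruce on rings of algebraic integers. If $A$ is simple of degree $n$, the factors for $2-1/n<\beta\le2$ are all isomorphic when $A$ is a field or a totally definite quaternion algebra, and pairwise nonisomorphic otherwise. Semisimplicity cannot be dropped: for $\Z[\eps]/(\eps^2)$ every type III$_\lambda$, $0<\lambda\le1$, occurs.
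\end{abstract}

\maketitle

\section*{Introduction}

Laca and Raeburn \cite{LR} showed that the Toeplitz algebra of $\N\rtimes\N^\times$ has exactly one KMS$_\beta$-state for each $\beta\in[1,2]$, and Laca and Neshveyev \cite{LN} proved that this state generates the injective factor of type III$_1$. For the $ax+b$ semigroup over the ring of integers of a number field, uniqueness is due to Cuntz, Deninger and Laca \cite{CDL} and the type to Neshveyev \cite{N2}. The most general result we know of is that of Bruce \cite{Br}, who obtained both conclusions with the multiplicative part restricted to a congruence monoid. In all these cases the ring is a Dedekind domain. The problem makes sense, however, for any ring $R$ with additive group $\Z^d$, such as a nonmaximal order, an integral group ring, $\Mat_n(\Z)$ or the Hurwitz quaternions. Our main goal is to solve it whenever $A=\Q\otimes R$ is semisimple. It turns out that the type is always III$_1$, while existence, uniqueness, injectivity and independence of the factor of $\beta$ can each fail.

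\smallskip

In Section~\ref{s1} we realize the Toeplitz algebra as a corner in a crossed product built on an adelic space. As in \cite{LN}, the translations can be integrated out at the cost of shifting $\beta$ by $1$. What remains is a problem about measures on a space $X$ of modules over the profinite completion of $R$.

\smallskip

In Section~\ref{s2} we determine the phase diagram. KMS$_\beta$-states exist if and only if
$$
\beta-1\in\Big\{0,\frac1m,\dots,\frac{m-1}m\Big\}\cup\Big(\frac{m-1}m,\infty\Big)
$$
for every $m$ such that a matrix algebra of size $m$ over a division algebra occurs as a local component of $A$. For $A=\Mat_n(\Q)$ this is, after rescaling, the set found by Shen \cite{Sh} for the $\GL_n$ Connes--Marcolli system, which is defined by a different groupoid.

\smallskip

Section~\ref{s3} contains the main result, Theorem~\ref{tmain}. For $\beta\in[1,2]$ the number of extremal KMS$_\beta$-states is a finite product of local orbit numbers, and each of these states has type III$_1$. The factor is injective exactly when $A$ is commutative, or $\beta>1$ and all noncommutative components of $A$ are totally definite quaternion algebras. The use of Hecke operators and strong approximation in such problems goes back to the work on the $\GL_2$-system in \cite{LLN,N1}. Here one inclusion--exclusion identity gives the classification and the type together, including at the temperatures where the measure lives on singular matrices.

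\smallskip

In Section~\ref{s4} we show that for simple $A$ of degree $n$ and $2-1/n<\beta\le2$, a noninjective factor of this kind determines $\beta$. In Section~\ref{s5} we drop semisimplicity. We prove that there is exactly one KMS$_\beta$-state for every $\beta\in[1,2]$ if and only if $R$ is commutative and reduced, and we exhibit states of type III$_\lambda$. We do not attempt a full classification for nonsemisimple $A$. For $\beta>2$ we only show that all KMS-states are semifinite.

\smallskip

Section~\ref{s6} contains a lemma on random walks that is used in Sections~\ref{s3} and~\ref{s5}. It can be read independently of the others.

\section{An adelic model}\label{s1}

Throughout, $R$ is a unital ring whose additive group is free abelian of rank $d$, $1\le d<\infty$. Put $A=\Q\otimes R$, $A_\infty=\R\otimes R$ and $R^\times=R\cap A^*$. For $a\in A^*$ let $N(a)$ be the absolute value of the determinant of left multiplication by $a$, so $N(a)=[R:aR]$ for $a\in R^\times$.

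Fix an ideal $\mm$ of finite index in the centre of $R$ and a subgroup $\Gamma$ of $\pi_0(A_\infty^*)\times(R/\mm R)^*$. The \emph{congruence monoid} $S$ consists of the elements of $R^\times$ that are invertible modulo $\mm R$ and whose class lies in $\Gamma$. One such monoid is $R^\times$ itself. Let $P=R\rtimes S$, with product $(b,a)(b',a')=(b+ab',aa')$. The Toeplitz algebra $\TT(P)$ is generated by the isometries $T_g$ of left translation on $\ell^2(P)$, and it carries the dynamics
$$
\sigma_t(T_{(b,a)})=N(a)^{it}T_{(b,a)}.
$$
For rings of algebraic integers these are the systems of \cite{Br}. The case $\Z\rtimes\N^\times$ is the quotient of $\TT(\N\rtimes\N^\times)$ through which all KMS-states factor \cite{LN}.

\smallskip

The profinite completion of $R$ splits as $\OO'\times\OO$, where $\OO'$ is the $\mm$-adic completion. Write $\OO=\prod_p\OO_p$, $\A_p=\Q\otimes\OO_p$ and $\A=\Q\otimes\OO$. The group $\A^*$ has the restricted product topology, and for $g\in\A^*$ we let $N(g)^{-1}$ be the factor by which $g$ scales the Haar measure of $\A$. Let $U\subset A_\infty^*\times\OO'^*$ be the preimage of $\Gamma$, an open subgroup. Let $B$ be the group of elements of $A$ whose image in $\Q\otimes\OO'$ lies in $\OO'$, and $H$ the group of elements of $A^*$ whose image in $A_\infty\times(\Q\otimes\OO')$ lies in $U$. The two definitions of $N$ agree on $H$. The group $G=B\rtimes H$ embeds in $\A\times\A$, and $P=G\cap(\OO\times\OO)$.

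By the Chinese remainder theorem every nonempty open subset of $\A$ contains an element of $A$ whose image in $\Q\otimes\OO'$ lies in $1+\mm\OO'$. Adding a large and highly divisible positive integer moves it into the identity component of $A_\infty^*$. Hence $H$, and with it $B$, is dense in $\A$. In particular, $S$ contains elements arbitrarily close to $0$, and therefore $G=P^{-1}P$.

\begin{lemma}\label{ltwo}
For every $g\in\A^*$ there are $h_1,h_2\in H$ with $g\OO=h_1\OO\cap h_2\OO$.
\end{lemma}

\bp
Take a finite set $\Sigma$ of primes outside which $g_p\in\OO_p^*$. By density there is $h_1\in H$ such that $h_1^{-1}$ lies in $\OO_p^*g_p^{-1}$ for $p\in\Sigma$ and in $\OO_p$ for $p\notin\Sigma$. Then $h_1\OO\supset g\OO$, with equality at $p\in\Sigma$. Add to $\Sigma$ the finitely many primes at which the inclusion is strict, and repeat to get $h_2$.
\ep

For $a\in\A$ consider the compact right $\OO$-module
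$$
[a]=\bigcap\{g\OO\mid g\in\A^*,\ a\in g\OO\}.
$$
It is the product of the modules $[a_p]$ defined in the same way in $\A_p$, and $[a_p]=a_p\OO_p$ if $a_p$ is invertible. Put
$$
X=\{[a]\mid a\in\A\},\qquad \tilde\Omega=\{(r,x)\mid x\in X,\ r\in\A/x\},
$$
with the quotient topologies from $\A$ and $\A\times\A$. Let $X^+=\{x\mid x\subset\OO\}$, and let $\Omega$ be the image of $\OO\times\OO$ in $\tilde\Omega$. Then $X$ is the restricted product of local spaces $X_p$ with respect to subsets $X_p^+$. The group $\A\rtimes\A^*$ acts on $\tilde\Omega$ by $(b,g)(r,x)=(b+gr,gx)$.

\begin{proposition}\label{pmodel}
The spaces $X$ and $\tilde\Omega$ are locally compact Hausdorff, the quotient maps are proper, $X^+$ and $\Omega$ are compact open, and
$$
\TT(P)\cong\chf_\Omega\big(C_0(\tilde\Omega)\rtimes_rG\big)\chf_\Omega.
$$
\end{proposition}

\bp
Let $\mathcal D\subset C_0(\A\times\A)$ be the C$^*$-algebra generated by the characteristic functions of the sets $(b+g\OO)\times g\OO$, with $b\in\A$ and $g\in\A^*$. It vanishes nowhere, and it fails to separate $(r,a)$ from $(r',a')$ exactly when $[a]=[a']$ and $r-r'\in[a]$. So $\mathcal D=C_0(\tilde\Omega)$. This, with the same argument for $X$, gives the topological assertions.

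By Lemma~\ref{ltwo} and density of $B$, the algebra $\mathcal D$ is already generated by the sets with $(b,g)\in G$. Restriction to the dense subset $G$ thus identifies $\mathcal D$ with the subalgebra of $\ell^\infty(G)$ generated by the functions $\chf_{gP}$. The resulting representation of $\mathcal D\rtimes_rG$ on $\ell^2(G)$ is faithful. Its corner by $\chf_P$ is generated by the compressions of left translations, and the compression of translation by $g^{-1}g'$, with $g,g'\in P$, is $T_g^*T_{g'}$.
\ep

A KMS$_\beta$-state defines a probability measure on $\Omega$. Since $\tilde\Omega=G\Omega$, this extends uniquely to a Radon measure $\mu$ on $\tilde\Omega$ with
\begin{equation}\label{emu}
\mu(\Omega)=1,\qquad\mu((b,h)E)=N(h)^{-\beta}\mu(E)\quad\text{for }(b,h)\in G.
\end{equation}
Conversely, such a measure, composed with the conditional expectation onto $C(\Omega)$, gives a KMS$_\beta$-state $\varphi$, and
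$$
\pi_\varphi(\TT(P))''\cong\chf_\Omega\big(L^\infty(\tilde\Omega,\mu)\rtimes G\big)\chf_\Omega.
$$
If the action of $G$ is essentially free, $\varphi$ is the only KMS$_\beta$-state with measure $\mu$; see \cite[Section~1]{N2}.

Call a Radon measure $\nu$ on $X$ \emph{$s$-scaling} if $\nu(X^+)=1$ and $\nu(hE)=N(h)^{-s}\nu(E)$ for all $h\in H$ and all Borel sets $E$. Call it \emph{homogeneous} if the same identity holds for all $h\in\A^*$. Looking at the sets $hX^+$, $h\in S$, we see that there are no such measures for $s<0$, and only the point mass at $0$ for $s=0$. From now on
$$
s=\beta-1.
$$

\begin{proposition}\label{pshift}
The measures satisfying \eqref{emu} are the images of the products $dr\times\nu$ on $\A\times X$, where $dr$ is the Haar measure giving $\OO$ mass $1$ and $\nu$ is a uniquely determined $s$-scaling measure. The action of $G$ is essentially free provided that for every nonzero $c\in A$ and a.e.\ $x\in X^+$ we have $c\OO_p\not\subset x_p$ for infinitely many $p$.
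\end{proposition}

\bp
Since $B$ is dense in $\A$, the measure $\mu$ is $\A$-invariant. For $L=g\OO$, the compact group $L$ acts on $\{(r,x)\mid r\in L,\ x\subset L\}$ with orbit space $gX^+$. So on this set $\mu$ is the image of $dr\times\nu_L$ for a unique measure $\nu_L$ on $gX^+$. These measures are compatible and define $\nu$. As $h$ scales $dr$ by $N(h)^{-1}$, condition \eqref{emu} says that $\nu$ is $s$-scaling.

Suppose $(b,h)\ne(0,1)$ fixes $(r,x)$, so $(h-1)r+b\in x$. If $h=1$, then $b\OO\subset x$. If $h\ne1$, the possible $r$ for a given $x$ form a coset of the closed group $\{r\mid(h-1)r\in x\}$. This coset is null unless the group is open, in which case $(h-1)\OO_p\subset x_p$ for almost all $p$. Finally, the set of $x$ containing $c\OO_p$ for some $c\ne0$ and almost all $p$ is $H$-invariant, so it is null by assumption.
\ep

\section{The phase diagram}\label{s2}

In Sections~\ref{s2}--\ref{s4} the algebra $A$ is semisimple. We first show that every scaling measure is controlled by a homogeneous one.

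By Borel's finiteness theorems \cite{Bo}, the set $H\backslash\A^*/\KK$ is finite for every compact open subgroup $\KK$, and the quotient of the full adelic group of $A^*$ by $A^*$ and by the identity component of the centre of $A_\infty^*$ has finite invariant volume. Restricting this volume to the image of the open subgroup $U\times\A^*$, we get a faithful $\A^*$-invariant mean $\mathbf m$ on the functions on $H\backslash\A^*$ that are right invariant under some $\KK$.

Let $\nu$ be $s$-scaling. For a locally constant compactly supported function $u$ on $X$, the function
$$
F_u(g)=N(g)^s\int u(g^{-1}x)\,d\nu(x)
$$
is left $H$-invariant, and it is right $\KK$-invariant if $\KK$ fixes $u$. Replacing $u$ by $u(g_0^{-1}\cdot)$ replaces $F_u$ by $N(g_0)^{-s}F_u(\cdot\,g_0)$. So $\bar\nu(u)=\mathbf m(F_u)$ defines a positive multiple $\bar\nu$ of a homogeneous measure, and there are constants $C_\KK$ such that
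\begin{equation}\label{edom}
\max F_u\le C_\KK\,\bar\nu(u)\quad\text{for all $\KK$-invariant }u\ge0.
\end{equation}
In particular, every $\A^*$-invariant $\bar\nu$-null set is $\nu$-null.

\smallskip

The algebra $\A_p$ is a product of algebras $A_v\cong\Mat_{m_v}(D_v)$, where $v$ runs through some of the places above $p$ of the centres of the simple components of $A$, and the $D_v$ are division algebras. An element $a\in\A_p$ has a rank $k_v\in\{0,\dots,m_v\}$ at each $v$. Write $a\A_p=e\A_p$ with an idempotent $e$. The units $e+p^k(1-e)$ fix $a$, hence also $[a]$, and this forces $[a]\subset a\A_p$. So $[a]$ is a lattice in $a\A_p$ and determines the ranks.

The left $\A_p^*$-orbits of elements with given ranks are parametrized by a product of Grassmannians, on which the open subgroup $\OO_p^*$ has finitely many orbits under right multiplication. Hence $X_p$ has finitely many $\A_p^*$-orbits. There is exactly one with given ranks if $\OO_p$ is maximal, if all ranks are zero, or if all ranks are full.

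\begin{lemma}\label{llocal}
An orbit in $X_p$ with ranks $(k_v)_v$ carries a nonzero measure that is finite on $X_p^+$ and is scaled by $N^{-s}$ under $\A_p^*$ if and only if for each $v$
$$
\text{either}\quad k_v<m_v\ \text{ and }\ s=\frac{k_v}{m_v},\qquad\text{or}\quad k_v=m_v\ \text{ and }\ s>\frac{m_v-1}{m_v}.
$$
The measure is unique up to a scalar.
\end{lemma}

\bp
Uniqueness holds on any homogeneous space. The stabilizer of $a$ is a normal subgroup of the stabilizer of $[a]$, and the quotient is the compact group of automorphisms of the lattice $[a]$. So relatively invariant measures on the orbit of $[a]$ correspond to such measures on $\A_p^*a$, with $X_p^+$ corresponding to $\OO_p$. Now $\A_p^*a$ is the product over $v$ of the sets of $m_v\times k_v$ matrices of rank $k_v$ over $D_v$, and finiteness on one lattice implies finiteness on all. We may therefore consider a single $v$.

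If $k<m$, the additive Haar measure is scaled by $N^{-k/m}$. No other power of $N$ is possible, since $N$ is nontrivial on the stabilizer. If $k=m$, the measure is $N^{-s}$ times the Haar measure of $\GL_m(D)$. Let $Q$ be the size of the residue field of $D$. Counting Hermite normal forms, we find that the mass of a maximal order, relative to that of its unit group, is
$$
\prod_{j=0}^{m-1}\sum_{l\ge0}Q^{l(j-ms)}.
$$
This is finite exactly when $ms>m-1$.
\ep

Put
$$
W=\bigcap_v\Big(\Big\{0,\frac1{m_v},\dots,\frac{m_v-1}{m_v}\Big\}\cup\Big(\frac{m_v-1}{m_v},\infty\Big)\Big),
$$
the intersection being over all $v$ that occur in $\A$. If $n_A$ is the largest degree of a simple component of $A$ over its centre, then $W$ is the union of $[1-1/n_A,\infty)$ and a finite set containing $0$. For $s\in W$ the lemma prescribes all the ranks. Let $\ell_p(s)$ be the number of orbits in $X_p$ with these ranks, and let $\ell(s)=\prod_p\ell_p(s)$. This product is finite, as $\OO_p$ is maximal for almost all $p$.

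Call $p$ \emph{good} if $\OO_p=\Z_p\otimes R$ is a product of matrix rings over the rings of integers $O_v$ of the local centres $K_v$. Almost all primes are good. Let $v$ lie above a good prime and belong to a component of degree $n$. Denote by $\varpi$ a uniformizer and by $q=q_v$ the size of the residue field, and put $\theta=ns$. Taking columns, we identify the factor $X_v$ of $X_p$ with the set of finitely generated $O_v$-submodules of $K_v^n$. For $s\in W$, the measure of Lemma~\ref{llocal}, normalized on $X_v^+$, satisfies
\begin{equation}\label{emass}
\nu_v(\{O_v^n\})=\prod_{j=0}^{n-1}(1-q^{j-\theta}).
\end{equation}
Both sides vanish when $\theta\in\{0,\dots,n-1\}$.

\begin{proposition}\label{phom}
The homogeneous $s$-scaling measures exist only for $s\in W$. For such $s$ they form a simplex with $\ell(s)$ extreme points, namely the products of normalized measures on single orbits.
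\end{proposition}

\bp
Let $\nu$ be homogeneous and $\Sigma$ a finite set of primes. Restrict $\nu$ to the set where $x_p\subset\OO_p$ for all $p\notin\Sigma$, and project it to $\prod_{p\in\Sigma}X_p$. The result is relatively invariant under $\prod_{p\in\Sigma}\A_p^*$, so it is a combination of products of the measures from Lemma~\ref{llocal}. Hence $s\in W$ and a.e.\ $x$ has the prescribed ranks. Specifying the orbits at the primes with $\ell_p(s)>1$ divides $X$ into $\ell(s)$ invariant sets modulo a null set, and on each of them $\nu$ is a multiple of the product measure. Conversely, these products are homogeneous.
\ep

\begin{theorem}\label{tphase}
The system $(\TT(P),\sigma)$ has a KMS$_\beta$-state if and only if $\beta-1\in W$. For $\beta>2$ every KMS$_\beta$-state generates a semifinite von Neumann algebra.
\end{theorem}

\bp
The first claim follows from Propositions~\ref{pshift} and~\ref{phom} and the construction of $\bar\nu$. Let $s>1$. By \eqref{emass} and the Borel--Cantelli lemma, $\bar\nu$ is concentrated on the countable invariant set $\{g\OO\mid g\in\A^*\}$, and hence so is $\nu$. Therefore $\mu$ is purely atomic. Each atom defines a projection $e$ in the von Neumann algebra $\MM$ of the state, and these projections add up to $1$. Since $N=1$ on the stabilizer of an atom, the modular group is trivial on $e\MM e$. So every $e$ is finite.
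\ep

\begin{lemma}\label{lfree}
If $0\le s\le1$ and $\nu$ is homogeneous, the action of $G$ on $(\tilde\Omega,\mu)$ is essentially free.
\end{lemma}

\bp
We may assume that $\nu$ is a product measure. Let $c\in A$ be nonzero, and choose a simple component in which $c$ is nonzero. At almost all its places $v$ the matrix $c$ has a primitive column $e_v\in O_v^n$. By \eqref{emass} and $\theta\le n$, the event $x_v\ne O_v^n$ has probability at least $1/q$. Given this event, the reduction of $x_v$ modulo $\varpi$ is a proper subspace with $\GL_n(O_v)$-invariant distribution, so $e_v\in x_v$ has probability at most $1/2$. Since $\sum_v1/q_v=\infty$, almost surely $e_v\notin x_v$ for infinitely many $v$. Now apply Proposition~\ref{pshift}.
\ep

\section{Type III$_1$ KMS-states and an ergodic action}\label{s3}

For a free action, the flow of weights of $L^\infty(\tilde\Omega,\mu)\rtimes G$ is given by scaling $t$ in the functions on $\R_+^*\times\tilde\Omega$ that are invariant under $(t,\omega)\mapsto(N(h)^\beta t,(b,h)\omega)$; see \cite{CT}. Since $B$ acts ergodically on $\A$, these functions do not depend on $r$. After replacing $t$ by $t^{1/\beta}$, they become the functions on $\R_+^*\times X$ invariant under
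\begin{equation}\label{eflow}
h(t,x)=(N(h)t,hx),\qquad h\in H.
\end{equation}
This reduction is the one used in \cite{LN}.

\begin{proposition}\label{pkey}
Let $0\le s\le1$ and let $\nu$ be $s$-scaling. Then $\nu$ is homogeneous, and every $f\in L^\infty(\R_+^*\times X,dt\times\nu)$ invariant under \eqref{eflow} is independent of~$t$.
\end{proposition}

\bp
For $s=0$ this holds because $N(H)$ is dense in $\R_+^*$. Let $s>0$, so $s\in W$. Assume $|f|\le1$, and extend the definition of $F_u$ by
$$
F_u(t,g)=N(g)^s\int u(g^{-1}x)f(N(g)t,x)\,d\nu(x).
$$
It suffices to show that every $F_u$ is essentially constant: the first claim is then the case $f=1$, and the second follows by taking $g=1$. The function $F_u$ is left $H$-invariant in $g$, and
\begin{equation}\label{eequiv}
F_{u(g_0^{-1}\cdot)}=N(g_0)^{-s}\rho(g_0)F_u,\quad\text{where}\quad(\rho(g_0)F)(t,g)=F(t/N(g_0),gg_0).
\end{equation}

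We may assume that $u\ge0$ is the product of a function of $(x_p)_{p\in\Sigma}$ and the characteristic function of $\prod_{p\notin\Sigma}X_p^+$, where $\Sigma$ is finite and contains all primes that are not good. Then $u$ is fixed by a group $\KK=\KK_\Sigma\times\prod_{p\notin\Sigma}\OO_p^*$.

Fix a simple component $A_i$ of $A$, with centre $K$ and degree $n$. Then $\theta=ns$ lies in $\{1,\dots,n-1\}\cup(n-1,n]$. Let $\A_i^*\subset\A^*$ be the corresponding direct factor, $\A_i^1\subset\A_i^*$ the kernel of the reduced norm, and $H_i=H\cap A_i^*$. We will prove that $F_u$ is independent of $t$ and right $\A_i^*$-invariant. As $i$ is arbitrary, this is enough.

Below, $v$ runs through the places of $K$ not above $\Sigma$. For a finite set $V$ of such places, let $u_V$ be the product of $u$ and the characteristic function of $\{x_v=O_v^n\text{ for all }v\in V\}$. It is still fixed by $\KK$. By Nakayama's lemma and M\"obius inversion in the lattice of subspaces of $(O_v/\varpi)^n$,
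$$
\chf_{\{x_v=O_v^n\}}=\sum_{\varpi O_v^n\subset L\subset O_v^n}(-1)^jq^{j(j-1)/2}\,\chf_{\{x_v\subset L\}},\qquad j=\dim O_v^n/L.
$$
Writing $L=g_LO_v^n$ and using \eqref{eequiv}, for $v\notin V$ we get
\begin{equation}\label{emobius}
F_{u_{V\cup\{v\}}}=\sum_L(-1)^jq^{j(j-1)/2-j\theta}\rho(g_L)F_{u_V}.
\end{equation}
On the other hand, \eqref{edom} and \eqref{emass} give, with $C$ independent of $V$,
\begin{equation}\label{esmall}
\|F_{u_V}\|_\infty\le C\prod_{v\in V}\prod_{j=0}^{n-1}(1-q_v^{j-\theta}).
\end{equation}

\smallskip
\noindent\emph{Step 1: $F_u$ is right $\A_i^1$-invariant.} There is nothing to prove if $n=1$. If $n>1$ and $A_i$ is not a totally definite quaternion algebra, then the connected group $\SL_1(\R\otimes A_i)$ is noncompact. By strong approximation \cite[Theorem~7.12]{PR}, $H_i\cap\A_i^1$ is dense in $\A_i^1$. So $F_u$ is left $\A_i^1$-invariant, and also right invariant because $\A_i^1$ is normal.

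Now let $A_i$ be a totally definite quaternion algebra, so $1\le\theta\le2$. The operator in \eqref{emobius} is
$$
1-q^{-\theta}\Theta_v+q^{1-2\theta}\rho(\varpi),
$$
where $\Theta_v$ is the sum of $\rho(g_L)$ over the $q+1$ sublattices of index $q$. Thus $\Theta_v$ is the usual Hecke operator combined with a rescaling of $t$.

The functions on $H\backslash\A^*/\KK$ form a finite dimensional Hilbert space, with scalar product given by $\mathbf m$. Let $\mathcal E$ be the orthogonal complement of the $\A_i^1$-invariant ones. The Hecke operator is normal and preserves $\mathcal E$, and its norm on $\mathcal E$ is at most $2q^{3/4}$. Indeed, a translate of an eigenfunction restricts to a function on $H_i\backslash\A_i^*$, which extends by zero to an automorphic form on $A_i^*$. One-dimensional automorphic representations are trivial on $\A_i^1$. The others correspond to unitary cuspidal representations of $\GL_2$ with the same component at $v$ \cite{JL}, and the Satake parameters of these have modulus at most $q^{1/4}$ \cite[Theorem~9.3]{GJ}.

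Denote by $F^0$ the component of $F$ in $L^\infty(\R_+^*;\mathcal E)$. We conclude that
$$
\|F^0_{u_{V\cup\{v\}}}\|\ge(1-3q^{3/4-\theta})\|F^0_{u_V}\|.
$$
Let $V$ consist of places with $q_v\ge6^4$. Then \eqref{esmall} yields
$$
\|F_u^0\|\le C\prod_{v\in V}\frac{1-q_v^{1-\theta}}{1-\frac12q_v^{1-\theta}}\le C\prod_{v\in V}\Big(1-\frac1{2q_v}\Big).
$$
The right hand side can be made arbitrarily small, so $F_u^0=0$.

\smallskip
\noindent\emph{Step 2: reduction to a ray class group.} Step 1 applies to every $u_V$ as well. Elements of $\A_i^*$ commute with all of $\A^*$ modulo $\A_i^1$. Hence, for fixed $g$, the value $F_{u_V}(t,gy)$ depends only on the class of $y\in\A_i^*$ in the abelian group
$$
\mathcal C=\A_i^*/H_i\A_i^1(\KK\cap\A_i^*).
$$
Let $z\in K^*$ be totally positive and close to $1$ at the finitely many places of $K$ missing from $\A$. By the Hasse--Schilling--Maass theorem \cite[Theorem~33.15]{Re}, $z$ is a reduced norm from $A_i^*$. By weak approximation in $\SL_1(A_i)$ it is a reduced norm from $H_i$. Local reduced norms are surjective and open at finite places, so $\nrd$ identifies $\mathcal C$ with a quotient of a ray class group of $K$.

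Put $\Psi_V(\tau,y)=F_{u_V}(e^{-n\tau},gy)$, a function on $\R\times\mathcal C$, and $\Psi=\Psi_\emptyset$. Let $\tau_v$ be translation by $\gamma_v=(\log q_v,[v])$. Then $\rho(g_L)$ acts as $\tau_v^j$, and by the $q$-binomial theorem \eqref{emobius} becomes
\begin{equation}\label{efactor}
\Psi_V=\prod_{v\in V}\prod_{j=0}^{n-1}(1-q_v^{j-\theta}\tau_v)\Psi.
\end{equation}

\smallskip
\noindent\emph{Step 3: $\Psi$ is constant.} Suppose first that $\theta>n-1$, and put $\delta=\theta-n+1\in(0,1]$. For $0<a<1$ the operator $(1-a)(1-a\tau_v)^{-1}$ is an average of translations. Inverting \eqref{efactor} and using \eqref{esmall}, we therefore get
$$
\Psi=\prod_{v\in V}(1-q_v^{-\delta})(1-q_v^{-\delta}\tau_v)^{-1}\Phi_V
$$
with functions $\Phi_V$ bounded uniformly in $V$. By Corollary~\ref{cwalk}, $\Psi$ is constant.

Suppose next that $\theta\in\{1,\dots,n-1\}$. Then $\Psi_{\{v\}}=0$ by \eqref{esmall}. Since $\tau_v$ is an invertible isometry, all factors in \eqref{efactor} with $j\ne\theta$ are invertible. Hence $\tau_v\Psi=\Psi$ for all $v$, and Corollary~\ref{cwalk} applies with $\Phi_V=\Psi$ and $\delta=1$.
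\ep

\begin{theorem}\label{tmain}
Let $R$ be an order in a semisimple $\Q$-algebra $A$, let $S\subset R^\times$ be a congruence monoid, and let $\beta\in[1,2]$ be such that $\beta-1\in W$. Then:
\enu{i} $\TT(R\rtimes S)$ has exactly $\ell(\beta-1)$ extremal KMS$_\beta$-states; in particular, the KMS$_\beta$-state is unique if $\beta=1$, if $\beta>2-1/n_A$, or if $R$ is maximal;
\enu{ii} each extremal KMS$_\beta$-state generates a factor of type III$_1$;
\enu{iii} this factor is injective if and only if $A$ is commutative, or $\beta>1$ and every simple component of $A$ is a field or a totally definite quaternion algebra.
\end{theorem}

In the injective case the factor is thus the unique injective factor of type III$_1$ with separable predual \cite{Ha}.

\bp
(i) By Proposition~\ref{pkey} all $s$-scaling measures are homogeneous. By Lemma~\ref{lfree} they are in affine bijection with the KMS$_\beta$-states. Now use Proposition~\ref{phom}.

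\smallskip
(ii) Let $\nu$ be extremal and let $f$, $0\le f\le1$, be invariant under \eqref{eflow}. By Proposition~\ref{pkey} it is an $H$-invariant function on $X$. Both $f\nu$ and $(1-f)\nu$ are multiples of $s$-scaling measures, so $f$ is constant. Thus the action \eqref{eflow} is ergodic, which means that we have a factor with trivial flow of weights.

\smallskip
(iii) Let $\MM$ be the factor and $\varphi$ the state. Every von Neumann subalgebra of the centralizer of $\varphi$ is the range of a conditional expectation. So $\MM$ is not injective if the centralizer contains the group von Neumann algebra of a nonamenable group.

Suppose a component $A_i$ is neither a field nor a totally definite quaternion algebra. Then $H\cap R^*\cap\SL_1(A_i)$ is a lattice in the noncompact semisimple group $\SL_1(\R\otimes A_i)$, and so is nonamenable. For $h\ne1$ in this group, the unitary $T_{(0,h)}$ lies in the centralizer and $\varphi(T_{(0,h)})=0$. Hence $\MM$ is not injective.

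Suppose $\beta=1$ and some $A_i$ is noncommutative. Then $(\Omega,\mu)=(\OO,dr)$. The group $H\cap\SL_1(A_i)$ is Zariski dense in $\SL_1(A_i)$, so by the Tits alternative it contains free generators $h_1,h_2$ of a free group. Since $N(h_k)=1$, the subgroups $L_k=\OO\cap h_k^{-1}\OO$ and $h_kL_k$ have the same index in $\OO$. We can therefore define a bijection of $\OO$ that acts on each coset of $L_k$ by an element $(b,h_k)\in G$. This gives unitaries $w_1,w_2$ in the centralizer. A nontrivial reduced word in them involves only elements $(b,h)$ with $h\ne1$, so $\varphi$ vanishes on it. Again $\MM$ is not injective.

If $A$ is commutative, then $G$ is solvable and $\MM$ is injective.

It remains to consider $\beta>1$ when all components are fields or totally definite quaternion algebras. Let $H^1\subset H$ be the kernel of the reduced norm. For a finite set $\Sigma$ of primes, let $H^1_\Sigma$ consist of the $h\in H^1$ lying in $\OO_p^*$ for all $p\notin\Sigma$. The kernel of the reduced norm in $A_\infty^*$ is compact, so $H^1_\Sigma$ is discrete in $\A_\Sigma^*=\prod_{p\in\Sigma}\A_p^*$.

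Modulo a null set, $\prod_{p\in\Sigma}X_p$ is a single $\A_\Sigma^*$-orbit. As $s>0$, all ranks are positive, and $m_v\le2$. By the proof of Lemma~\ref{llocal}, the stabilizer is an extension of a compact group by a product of groups $K_v\rtimes K_v^*$, so it is amenable. A closed subgroup acts amenably on a homogeneous space with amenable stabilizer, and extensions of amenable actions are amenable \cite[Section~4.3]{Zi}. Hence $B\rtimes H^1_\Sigma$ acts amenably on this orbit and on $\tilde\Omega$. Passing to the union over $\Sigma$, we see that $L^\infty(\tilde\Omega,\mu)\rtimes(B\rtimes H^1)$ is injective. The full crossed product is a twisted crossed product of this algebra by the abelian group $H/H^1$, so it is injective too.
\ep

\begin{remark}
Here are some examples, all with $S=R^\times$.
\enu{i} For any order in a product of number fields, the conclusion of \cite{LN} holds unchanged.
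\enu{ii} For $\Mat_n(\Z)$, $n\ge2$, KMS$_\beta$-states exist for $\beta\in\{1,1+\frac1n,\dots,2-\frac1n\}$ and $\beta>2-\frac1n$. For $\beta\le2$ they are unique, of type III$_1$ and noninjective.
\enu{iii} For the Hurwitz quaternions the factor is injective for $\frac32\le\beta\le2$ and noninjective for $\beta=1$, and there are no KMS-states in between. For $2\times2$ matrices over this ring, ramification at $2$ removes the value $\beta=\frac54$ that is present for $\Mat_4(\Z)$.
\enu{iv} Let $R\subset\Mat_2(\Z)$ consist of the matrices that are upper triangular modulo a product of $k$ distinct primes. At each of these primes $\OO_p^*$ has two orbits on the projective line, and they give the nonisomorphic modules $[e_{11}]=e_{11}\OO_p$ and $[e_{22}]=e_{22}\OO_p$. So there are exactly $2^k$ extremal KMS$_{3/2}$-states.
\end{remark}

\section{Dependence of the factor on the temperature}\label{s4}

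Let $A$ be simple, with centre $K$ and degree $n$. For $2-1/n<\beta\le2$ let $\MM_\beta$ be the factor generated by the unique KMS$_\beta$-state. If $A$ is a field or a totally definite quaternion algebra, all $\MM_\beta$ are isomorphic by Theorem~\ref{tmain}. In this section we assume that $A$ is neither.

\begin{theorem}\label{trigid}
The factors $\MM_\beta$, $2-1/n<\beta\le2$, are pairwise nonisomorphic.
\end{theorem}

We will recover an abelian subalgebra $Z\subset\MM_\beta$ up to partial conjugacy, and then read off $\beta$ by comparing the modular operator with the Radon--Nikodym cocycle on the spectrum of $Z$. The first step is an instance of Popa's spectral gap and intertwining methods \cite{Po}. For related uses of hyperfinite quotients in the II$_1$ case, see \cite{IS}.

Fix $\beta$, and write $\MM$ for $\MM_\beta$, $\varphi$ for the state and $\xi\in L^2(\MM)$ for its vector. Let $\KK_0=\prod_p\KK_{0,p}$ be the kernel of the reduced norm in $\OO^*$. By strong approximation, $\Lambda_0=H\cap\KK_0$ is dense in $\KK_0$. Put $\Lambda=R\rtimes\Lambda_0$. The unitaries $T_\gamma$, $\gamma\in\Lambda$, lie in the centralizer of $\varphi$.

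Let $Y_p$ be the countable set of $\KK_{0,p}$-orbits of modules $g\OO_p\subset\OO_p$, with the image $\nu_p$ of the local measure. At a good prime, $Y_p$ is the set of elementary divisors. Put $Y=\prod_pY_p$ and $Z=L^\infty(Y)\subset L^\infty(\Omega)\subset\MM$.

\begin{lemma}\label{lgap}
There are a finite set $F\subset\Lambda$ and a constant $C$ such that
$$
\operatorname{dist}(\eta,L^2(Y))\le C\max_{\gamma\in F}\|T_\gamma\eta T_\gamma^*-\eta\|\quad\text{for all }\eta\in L^2(\MM).
$$
In particular, $Z$ is the relative commutant of $\{T_\gamma\}_{\gamma\in\Lambda}$ in $\MM$.
\end{lemma}

\bp
We have $L^2(\MM)=\bigoplus_{g\in G}L^2(\Omega\cap g\Omega)$, and $\Lambda$ permutes the summands by conjugation. We treat the summand $g=e$ and its complement separately.

Almost invariant vectors in the complement would give a $\Lambda$-invariant mean on $G\setminus\{e\}$. Let $V$ be either $A$, with $\Lambda_0$ acting by left multiplication, or $A/K$, with $\Lambda_0$ acting by conjugation. There is no $\Lambda_0$-invariant mean on $V\setminus\{0\}$. Indeed, choose an archimedean place $w$ with $\SL_1(A_w)$ noncompact. Such a mean would define a $\Lambda_0$-invariant probability measure on the projective space of $V\otimes_KK_w$. By Furstenberg's form of the Borel density theorem \cite[Section~3.2]{Zi}, this measure would be supported on $\SL_1(A_w)$-fixed points, and there are none.

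Applying this to $h+K\in A/K$, we see that a mean on $G\setminus\{e\}$ lives on the elements $(b,h)$ with $h$ central. Applying it to $b\in A$, we see that it lives on those with $h\ne1$. The map $(b,h)\mapsto(1-h)^{-1}b$ then gives a mean on $A$ that is invariant under the affine action of $\Lambda$. It must be concentrated at $0$, which contradicts translation invariance.

On $L^2(\Omega)$ the representation extends to the compact group $\OO\rtimes\KK_0$, whose invariant vectors form $L^2(Y)$. By Clozel's theorem \cite{Cl}, $\Lambda_0$ has property $(\tau)$ with respect to congruence subgroups. That is, for a suitable finite subset of $\Lambda_0$, a vector that it moves by at most $\eps$ in a continuous unitary representation of $\KK_0$ is within $O(\eps)$ of a $\KK_0$-invariant vector. So it suffices to consider a $\KK_0$-invariant $\eta$. If translation by $1\in R$ moves $\eta$ by at most $\eps$, then so does translation by any $k\in\KK_0\subset\OO$.

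For some $m$, the sums of $m$ differences of elements of $\KK_0$ contain an open subgroup of $\OO$. At a good place $m=n^2$ gives all of $\Mat_n(O_v)$, since $ce_{ij}=(1+ce_{ij})-1$ for $i\ne j$, and $ce_{ii}$ is the product of such a matrix and an element of $\SL_n(\Z)$. At each of the remaining primes the tangent spaces of $\KK_{0,p}$ span $\A_p$, so some sum map $\KK_{0,p}^m\to\A_p$ is a submersion at some point. Include in $F$ the translations by $1$ and by representatives of the cosets of this open subgroup. Then all of $\OO$ moves $\eta$ by $O(\eps)$, and we finish by averaging over $\OO$.
\ep

For a finite set $\Sigma$ of primes, let $Z_\Sigma\subset Z$ consist of the functions that do not depend on $(y_p)_{p\in\Sigma}$. Every element of $G$ preserves almost all coordinates of $Y$. Hence the union of the algebras $Z_\Sigma'\cap\MM$ is strongly dense in $\MM$, and the spectral measure of the $Z$-bimodule $L^2(\MM)$ is concentrated on the tail equivalence relation in $Y\times Y$.

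Let $n_p(y_p)$ be the index in $\OO_p$ of a module in the orbit $y_p$. The modular operator of $\varphi$ and the Radon--Nikodym cocycle of the tail relation are the functions
$$
\Delta(y,\tilde y)=\prod_p\Big(\frac{n_p(y_p)}{n_p(\tilde y_p)}\Big)^{-\beta},\qquad D(y,\tilde y)=\prod_p\frac{\nu_p(y_p)}{\nu_p(\tilde y_p)}.
$$
In particular, $\NN=Z'\cap\MM$ is contained in the centralizer of $\varphi$. It contains the $T_\gamma$, so its centre is $Z$ by Lemma~\ref{lgap}. By a coboundary we mean a function $b(y)-b(\tilde y)$ with $b$ measurable and finite a.e.

\begin{lemma}\label{lslope}
The function $\log D-\kappa\log\Delta$ is a coboundary for $\kappa=1-\dfrac{2n-1}{n\beta}$.
\end{lemma}

\bp
Put $\delta=\theta-n+1$, so $\kappa=\delta/(n\beta)$. Define
$$
b_p(y_p)=\log\frac{\nu_p(y_p)}{\nu_p(\{\OO_p\})}+\frac\delta n\log n_p(y_p).
$$
We must show that $\sum_pb_p(y_p)$ converges a.e. For good $p$, the function $b_p$ is a sum of terms $b_v$, with $b_v=0$ when $x_v=O_v^n$.

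For $j\ge1$ there are $q^{(n-1)j}(1+q^{-1}+\dots+q^{1-n})$ sublattices of $O_v^n$ with quotient $O_v/\varpi^j$. They form one orbit, each has relative mass $q^{-\theta j}$, and the corresponding right ideals have index $q^{nj}$. So $b_v=O(1/q)$ on these orbits. Their total probability is $O(q^{-\delta})$, since $x_v$ then lies in one of $O(q^{n-1})$ lattices of index $q$. If the quotient is not cyclic, then $x_v$ lies in one of $O(q^{2(n-2)})$ lattices of index $q^2$, and this has probability $O(q^{2(n-2-\theta)})=O(q^{-2})$. Both $\sum_vq_v^{-1-\delta}$ and $\sum_vq_v^{-2}$ are finite, which proves the claim.
\ep

\bp[Proof of Theorem~\ref{trigid}]
Suppose $\MM_{\beta_1}=\MM_{\beta_2}=\MM$, and mark the two sets of objects by the indices $1$ and $2$. We view $L^2(\MM)$ as a $Z_1$--$Z_2$-bimodule, with spectral measure on $Y_1\times Y_2$.

We claim that for $\Sigma$ large enough, $u\xi_2$ is within $1/2$ of $L^2(Y_2)$ for every unitary $u\in Z_{1,\Sigma}$. Let $w$ be one of the finitely many unitaries given by Lemma~\ref{lgap} for $\beta_2$. Let $a$ be a contraction commuting with $Z_{1,\Sigma}$, and let $b\in\MM$. Since $w\xi_2=\xi_2w$ and $u\xi_1=\xi_1u$, we have
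\begin{align*}
\|wu\xi_2w^*-u\xi_2\|&\le\|(w-a)u\xi_2\|+\|(w-a)\xi_2\|\\
&\le2\|\xi_2-\xi_1b\|+\|b\|\,\|(w-a)\xi_1\|+\|(w-a)\xi_2\|.
\end{align*}
Choosing first $b$, and then $a$ and $\Sigma$, we can make this arbitrarily small, uniformly in $u$. The claim follows from Lemma~\ref{lgap}.

Disintegrate the spectral measure of $\xi_2$ for the pair $(Z_{1,\Sigma},Z_2)$ over $Y_2$, with conditional measures $\lambda_y$. The projection of $u\xi_2$ onto $L^2(Y_2)$ is the function $y\mapsto\int u\,d\lambda_y$, so its squared norm is at least $3/4$. Take $u$ with independent random signs on the atoms of finer and finer finite partitions. In the limit we get
$$
\int_{Y_2}\sum_z\lambda_y(\{z\})^2\,dy\ge\frac34.
$$
Hence some nonnull Borel subset of $Y_1\times Y_2$ has countable fibres over $Y_2$.

Let $e_0\ne0$ be the spectral projection of the essentially largest such set. All local spaces are countable, so $e_0$ does not change if $Z_1$ and $Z_2$ are replaced by $Z_{1,\Sigma}$ and $Z_{2,\Sigma}$, for any $\Sigma$. It therefore commutes with both the left and the right action of $\MM$, and $e_0=1$. By symmetry, the spectral measure is concentrated on a Borel set with countable fibres in both directions. Such a set is a countable union of graphs of partial Borel bijections.

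It follows that there are a nonsingular bijection $\alpha\colon E_2\to E_1$ between nonnull subsets of $Y_2$ and $Y_1$, and a nonzero vector $\eta=\chf_{E_1}\eta\chf_{E_2}$, such that $a\eta=\eta\,(a\circ\alpha)$ for $a\in L^\infty(E_1)$. The partial isometry $z\in\MM$ in the polar decomposition of $\eta$ satisfies the same identity. So $e_1=zz^*\in\NN_1$ and $e_2=z^*z\in\NN_2$, and $\operatorname{Ad}z$ is an isomorphism $e_2\MM e_2\to e_1\MM e_1$ carrying $Z_2e_2$ onto $Z_1e_1$. It also carries $e_2\NN_2e_2$ onto $e_1\NN_1e_1$, as these are the relative commutants.

On passing to a corner by a projection in $\NN_i$, the function $\Delta_i$ is merely restricted, while $\log D_i$ changes by a coboundary. Identify the two corners by $\operatorname{Ad}z$. The centralizers of both $\varphi_1$ and $\varphi_2$ contain $e_1\NN_1e_1$, whose relative commutant is $Z_1e_1$. So the Connes cocycle of these functionals lies in $Z_1e_1$, that is, they differ by a density affiliated with $Z_1e_1$. Hence $\log\Delta_1-\log\Delta_2$ and $\log D_1-\log D_2$ are both coboundaries.

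By Lemma~\ref{lslope}, $(\kappa_1-\kappa_2)\log\Delta_1$ is then a coboundary. If $\kappa_1\ne\kappa_2$, the modular group of $e_1\MM e_1$ is inner, which is impossible in type III. So $\kappa_1=\kappa_2$, and $\beta_1=\beta_2$.
\ep

\section{Rings with nilpotent ideals}\label{s5}

We now let $R$ be arbitrary, as in Section~\ref{s1}, and take $S=R^\times$. Thus $H=A^*$ and $\OO$ is the profinite completion of $R$. Let $J$ be the radical of $A$. The closure of $H$ in $\A^*$ contains the normal subgroup $1+J\A$, so the mean $\mathbf m$ for $A/J$ is also a mean for $A$. The construction of $\bar\nu$ therefore still applies.

\begin{theorem}\label{tiff}
The algebra $\TT(R\rtimes R^\times)$ has exactly one KMS$_\beta$-state for every $\beta\in[1,2]$ if and only if $R$ is commutative and has no nonzero nilpotent elements.
\end{theorem}

\bp
Sufficiency is part of Theorem~\ref{tmain}. For necessity, take a homogeneous $s$-scaling measure $\nu$ with $0<s<1/d$. Fix $p$, and let $\aaa$ be the set of $c\in\A_p$ with $cx_p=0$ for a.e.\ $x$. This is a left ideal, and it is two-sided because $\nu$ is quasi-invariant and the units span $\A_p$.

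We claim that $\aaa$ contains all nilpotent elements. By induction it suffices to treat a nilpotent $c\in\OO_p$ with $c^2\in\aaa$. For $j\ge0$ let $E=\{x\in X^+\mid cx_p\not\subset p^j\OO_p\}$. For $k>j$ put $g_t=p^k(1+tc)\in\A_p^*$, where $t$ runs through representatives of $p^{-k}\Z_p/p^{-j}\Z_p$. The sets $g_tE$ lie in $X^+$ and have measure $p^{-kds}\nu(E)$. They are essentially disjoint: if $g_tx=g_{t'}x'$ with $x,x'\in E$ and $c^2x_p=0$, then $x'_p=(1+(t-t')c)x_p$, so $(t-t')cx_p\subset\OO_p$ and $t=t'$. Thus $p^{k-j-kds}\nu(E)\le1$ for all $k$, and $\nu(E)=0$. This proves the claim.

In particular $J\A_p\subset\aaa$. If the inclusion were strict, $\aaa$ would contain an idempotent $e\ne0$. Then $1-e+pe$ would act trivially almost everywhere while having norm greater than $1$, which contradicts $s>0$. So $\aaa=J\A_p$. Consequently $\Q_p\otimes A/J$ has no nonzero nilpotents for any $p$, and $A/J$ is a product of number fields $K_i$. Moreover, $\{y\in A\mid Jy=0\}$ is a faithful $A/J$-module, so it contains a left ideal $V\cong\prod_iK_i$.

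We have $N(h)=\prod_i|N_{K_i/\Q}(h_i)|^{c_i}$ with integers $c_i\ge1$. On the finite adeles of $K_i$ take the product of the normalized measures $|y|_v^{c_i-1}dy$. The product of these over $i$ is a Radon measure on $\A\cap(V\otimes\prod_p\Z_p)$ that is scaled by $N^{-1}$. Its image under $y\mapsto[y]$ is a multiple of a $1$-scaling measure. For $y$ in its support and $c\in J$, all the elements $1+tc$, $t\in\Q$, fix $y$ and hence the compact module $[y]$. So $J[y]=0$.

The Haar measure of $\A$ also gives a $1$-scaling measure, and for this one $x_p$ is a lattice of full rank almost surely. If $J\ne0$, we obtain two different KMS$_2$-states. Hence $J=0$.
\ep

The type can change as well. The choice of primes in the next proof follows an idea of Blackadar \cite{Bl} and of Boca and Zaharescu \cite{BZ}.

\begin{proposition}\label{pdual}
Let $R=\Z[\eps]/(\eps^2)$ and $\frac32<\beta\le2$. For every $\lambda\in(0,1]$, the algebra $\TT(R\rtimes R^\times)$ has an extremal KMS$_\beta$-state of type III$_\lambda$.
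\end{proposition}

\bp
Put $\delta=2s-1\in(0,1]$, and let $\Pi$ be a set of primes with $\sum_{p\in\Pi}p^{-\delta}=\infty$. Consider the two orbits in $X_p$ formed by the modules $(p^j+a\eps)\OO_p$ and by the modules $[p^j\eps]=p^j\eps\Z_p$. Call $j$ the level. Use the first orbit for $p\in\Pi$ and the second for $p\notin\Pi$, giving a module of level $j$ mass proportional to $p^{-2sj}$. In the first orbit $p^j$ modules of level $j\ge0$ lie in $\OO_p$. So on $X_p^+$ the level $j_p$ is geometrically distributed, with ratio $p^{-\delta}$ for $p\in\Pi$ and $p^{-2s}$ for $p\notin\Pi$. The product measure $\nu$ is homogeneous.

For $c\ne0$ we have $\eps\in c\OO_p$ for almost all $p$, while $\eps\in x_p\subset\OO_p$ forces $j_p=0$. By Borel--Cantelli and Proposition~\ref{pshift}, the action of $G$ is essentially free.

The points of $X$ with given levels form a locally compact abelian group, the conditional measure is its Haar measure, and $1+\Q\eps$ acts through a dense subgroup. So the functions invariant under \eqref{eflow} are the functions $f(\tau,j)$ on $\R\times\prod_p\N$, with $t=e^{2\tau}$, that do not change when we raise one level $j_p$ by $1$ and add $\log p$ to $\tau$. By the zero--one law we have a factor, and its flow of weights translates $\tau$ with speed $1/(2\beta)$. If we integrate $f$ against a function of finitely many levels, we get a function of $-\tau$ that has the form considered in Lemma~\ref{lwalk}, with $\gamma_p=\log p$ and $a_p=p^{-\delta}$ for the remaining $p\in\Pi$.

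If $\Pi$ consists of all primes, Corollary~\ref{cwalk} shows that the type is III$_1$.

For $\lambda<1$ write $\lambda=e^{-2\beta L}$. By the prime number theorem with its classical error term, for all large $k$ we can choose a set $\Pi_k$ of primes with
$$
kL\le\log p\le kL+\frac1{\log k}\quad\text{for }p\in\Pi_k,\qquad\sum_{p\in\Pi_k}p^{-\delta}\asymp\frac1{k\log k}.
$$
Let $\Pi=\bigcup_k\Pi_k$. Pairing primes in $\Pi_{2k}$ with primes in $\Pi_{2k+1}$, we see from Lemma~\ref{lwalk} that every invariant $f$ is $L$-periodic in $\tau$. Put $e_p=\log p-kL$ for $p\in\Pi_k$. Then $\sum_{p\in\Pi}e_p^2p^{-\delta}<\infty$, so the function
$$
\exp\Big(\frac{2\pi i}L\Big(\tau-\sum_{p\in\Pi}e_p(j_p-\EE j_p)-\sum_{p\notin\Pi}j_p\log p\Big)\Big)
$$
is defined a.e. It is invariant and has least period $L$. The flow of weights thus has period $2\beta L$, and the type is III$_\lambda$.
\ep

\section{Random walks along the primes}\label{s6}

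The following lemma is proved by the coupling of Mineka \cite{Mi}. It plays the role that the asymptotic ratio set plays in \cite{N1,LaN,Br}, and the pairing of primes in its corollary is taken from \cite{LaN}. The present form has the advantage that no measure has to be known in advance.

Let $\mathcal C$ be a finite abelian group and $(\gamma_v)_{v\in I}$ a countable family in $\R\times\mathcal C$. Let $(\zeta_v)_{v\in I}$ be independent random variables with $\mathbb P(\zeta_v=j)=(1-a_v)a_v^j$ for $j\ge0$, where $\sup_va_v<1$.

\begin{lemma}\label{lwalk}
Let $\Phi\in L^\infty(\R\times\mathcal C)$. Assume there are uniformly bounded functions $\Phi_V$, indexed by the finite sets $V\subset I$, such that
\begin{equation}\label{ewalk}
\Phi(y)=\EE\,\Phi_V\Big(y+\sum_{v\in V}\zeta_v\gamma_v\Big).
\end{equation}
Let $\gamma\in\R\times\mathcal C$, and assume that for every $\eps>0$ there are disjoint pairs $\{v_j,w_j\}\subset I$ with
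$$
\gamma_{w_j}-\gamma_{v_j}-\gamma\in[-\eps,\eps]\times\{0\},\qquad\sum_j\min(a_{v_j},a_{w_j})=\infty.
$$
Then $\Phi$ is invariant under translation by $\gamma$.
\end{lemma}

\bp
After convolving with a smooth bump function, we may assume that the $\Phi_V$ are uniformly Lipschitz. Fix $r\in\N$ and $\eps>0$. Each of the values $(1,0)$ and $(0,1)$ of $(\zeta_{v_j},\zeta_{w_j})$ has probability at least $\eta_j=(1-\sup a_v)^2\min(a_{v_j},a_{w_j})$. We can therefore realize the $j$-th pair so that with probability $2\eta_j$ it is \emph{active}, meaning that a fair coin chooses between these two values.

Since $\sum_j\eta_j=\infty$, there is a finite union $V$ of pairs that contains at least $r$ active pairs with probability at least $1-\eps$. On this event, condition on everything except the coins of the first $r$ active pairs. The sum in \eqref{ewalk} is then within $r\eps$ of $y_0+S_r\gamma$, where $y_0$ is fixed and $S_r$ is binomial with parameters $r$ and $\frac12$. The laws of $S_r$ and $S_r+1$ are $O(r^{-1/2})$ apart in total variation. Hence
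$$
|\Phi(y+\gamma)-\Phi(y)|=O(\eps+r\eps+r^{-1/2}).
$$
Let $\eps\to0$ and then $r\to\infty$.
\ep

\begin{corollary}\label{cwalk}
Let $\mathcal C$ be a quotient of a ray class group of a number field, and let $I$ consist of all but finitely many primes of this field. Put $\gamma_v=(\log q_v,[v])$ and $a_v=q_v^{-\delta}$, where $0<\delta\le1$. Then every $\Phi$ satisfying \eqref{ewalk} with uniformly bounded $\Phi_V$ is essentially constant.
\end{corollary}

\bp
The elements $\gamma=(L,c)$ with $L>0$ generate $\R\times\mathcal C$. Fix such an element and let $0<\eps<L$. Consider the primes $v$ in the trivial class with $\log q_v\in[2kL,2kL+\eps]$, and the primes $w$ in the class $c$ with $\log q_w\in[(2k+1)L,(2k+1)L+\eps]$. By the prime ideal theorem for ray classes, for large $k$ there are at least $c_0e^{2kL}/k$ primes of each kind, with $c_0>0$ independent of $k$. Pairing them off gives disjoint pairs with $\sum_jq_{w_j}^{-1}=\infty$, and Lemma~\ref{lwalk} applies.
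\ep

\end{document}
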